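# Ferromagnetism and magnon energies of correlated electron crystals in the lowest Landau level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spin order of the strong-field Wigner crystal beyond the Hartree-Fock approximation. Each electron may occupy any of the first $M+1$ angular momentum orbitals of its lattice site, where $M$ can grow in proportion to the inverse filling factor $1/\nu$. Within this space the orbital correlations and the spin state are arbitrary, and overlaps are kept to all orders. We prove that at small $\nu$, for every system size, the Coulomb Hamiltonian lies between two operators, each of which is the spin-polarized Hamiltonian plus a nearest-neighbor Heisenberg ferromagnet. The ground state is therefore fully polarized at zero Zeeman energy. The spin stiffness of the triangular crystal is $\exp(-\pi/\sqrt3\,\nu)$, up to a correction to the exponent which vanishes with $\nu$ and $\nu M$. Tunneling out of the retained orbitals is not covered.

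## I. INTRODUCTION

A strong perpendicular magnetic field quenches the kinetic energy of two-dimensional electrons, and at small filling factor $\nu$ their repulsion arranges them in a Wigner crystal [1]. The spins are then coupled by exchange, on an energy scale far below that of the lattice vibrations. At zero field the exchange is understood as tunneling around rings of sites [2–4], and a weak field attaches an Aharonov-Bohm phase to each ring [5,6]. That expansion does not reach the lowest Landau level. Accurate correlated wave functions are available there [7–9], but they were constructed for spinless electrons.

As far as we know, the theory of the spin order in this limit still rests on the work of Côté and MacDonald [10]. They added spin to the wave function of Maki and Zotos [11], compared ferromagnetic and Néel determinants on a square lattice, and computed magnons in the time-dependent Hartree-Fock approximation. They concluded that the crystal is a ferromagnet with a small spin stiffness. They also pointed out that a determinant omits the correlated zero-point motion, and that they could not exclude a change of order due to correlations.

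In this paper we prove that, at small $\nu$, no correlated motion of the electrons within a fixed small fraction of a lattice constant from their sites can change the order. We allow all quantum spin states, on the triangular as well as the square lattice, and our estimates are uniform in the number of electrons.

The main new ingredient concerns two electrons. The exchange integral of a product of two orbitals is always positive, but that of an entangled pair need not be, because the exchange operator has eigenvalues of both signs. We show that it becomes positive definite when the electrons are confined near different sites. We then show that the non-orthogonality of the orbitals, an old obstacle in Heitler-London theory [2,12], can be absorbed into a local unitary transformation. Together these facts fix the spin order without any knowledge of the vibrational ground state.

Section II sets up the variational space and the Hamiltonian. In Section III we prove the operator inequality which determines the ground state. Its consequences for magnons are derived in Section IV, and Section V summarizes the results and their limits.

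## II. CORRELATED CRYSTAL STATES

### A. Variational space

We measure lengths in units of the magnetic length $\ell$ and energies in units of $e^2/\ell$. The $N$ sites $\mathbf R_i$ form an $L\times L$ parallelogram of a triangular or square lattice with spacing $a$. We write $d_{ij}=|\mathbf R_i-\mathbf R_j|/a$ and $y_i=|\mathbf x-\mathbf R_i|/a$. Any two sites are joined, inside the sample, by a path of at most $2d_{ij}$ bonds. The small parameter is

$$\varepsilon=e^{-\lambda},\qquad \lambda=\frac{a^2}{4}=\begin{cases}\pi/(\sqrt3\,\nu)&\text{(triangular)},\\ \pi/(2\nu)&\text{(square)}.\end{cases}\tag{1}$$

The Hamiltonian $H$ describes $N$ lowest-Landau-level electrons with interaction $1/r$ and no Zeeman coupling. The neutralizing background is $\zeta=\sum_i\zeta_i$, where $\zeta_i$ is a unit charge spread uniformly over the Wigner-Seitz cell of site $i$. We also allow any spin-independent potential with $|w(\mathbf x)|\le1$.

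Let $b$ be the guiding-center lowering operator, $|m\rangle$ its number states, and $T(z)=\exp(zb^\dagger-\bar zb)$ the magnetic translation. The orbitals of site $i$ are

$$\phi_{im}=T(z_i)|m\rangle,\qquad 0\le m\le M\le\kappa\lambda,\tag{2}$$

where $|z_i-z_j|^2=2\lambda d_{ij}^2$ and $\kappa$ is a small constant. Greek indices stand for pairs $(i,m)$. Our variational space $\mathcal W$ is spanned by all the determinants

$$\prod_{i=1}^N c^\dagger(\phi_{im_i},s_i)\,|0\rangle,\qquad s_i=\uparrow,\downarrow .\tag{3}$$

For $M=0$ this space contains every Maki-Zotos state and every superposition of them. For $M\simeq\kappa\lambda$ each guiding center can move over a disk of radius $a\sqrt{\kappa/2}$, in arbitrary correlation with all other positions and spins. In the harmonic ground state [7] the displacements are Gaussian with a width of order $\ell$, so the weight at $m>M$ is exponentially small in $M$.

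We write $A\lesssim B$ if, for every $\delta>0$, one has $A\le\varepsilon^{-\delta}B$ once $\kappa$ and then $\nu$ are small enough, independently of $N$. This notation absorbs constants and powers of $\lambda$ and $M$. The letter $C$ denotes numerical constants.

### B. Orthonormal orbitals

The density of an orbital is $|\phi_{im}|^2=e^{-v}v^m/(2\pi m!)$ with $v=2\lambda y_i^2$. The elementary inequality

$$v^m/m!\le\theta^{-m}e^{\theta v}\tag{4}$$

gives $|\phi_{im}|\lesssim\varepsilon^{(1-\theta)y_i^2}$ for every fixed $0<\theta<1$.

The overlap matrix $S_{\alpha\beta}=\langle\phi_\alpha|\phi_\beta\rangle$ is the identity within a site. For different sites we use $T(z)=e^{-|z|^2/2}e^{zb^\dagger}e^{-\bar zb}$, and the fact that $\|b\|\le\sqrt M$ on the retained states, to obtain

$$|S_{\alpha\beta}|\le\exp\left[-\lambda d_{ij}^2+2\sqrt{2\lambda M}\,d_{ij}\right].\tag{5}$$

The matrix norm $\max_\alpha\sum_\beta|A_{\alpha\beta}|e^{20d_{\alpha\beta}}$ is submultiplicative. In this norm $S-1$ is $\lesssim\varepsilon$, and by their power series so are $\ln S$ and $S^t-1$ for $|t|\le1$.

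The Löwdin orbitals [13] $u_\alpha=\sum_\beta\phi_\beta(S^{-1/2})_{\beta\alpha}$ therefore differ from $\phi_\alpha$ by $\lesssim\varepsilon e^{-20y_i}$. Define $f_{\alpha\beta}=\bar u_\alpha u_\beta$, with $\alpha$ on site $i$ and $\beta$ on site $j$. Since $y_i^2+y_j^2\ge d_{ij}^2/2$,

$$|f_{\alpha\beta}|\lesssim\xi_{ij}\,e^{-10d_{ij}-10y_i},\qquad |f_{\alpha\beta}-\bar\phi_\alpha\phi_\beta|\lesssim\varepsilon\,e^{-10d_{ij}-10y_i}.\tag{6}$$

Here $\xi_{ii}=1$, $\xi_{ij}=\varepsilon^{1/2}$ for nearest neighbors, and $\xi_{ij}=\varepsilon$ otherwise.

Let $c_{\alpha s}$ annihilate an electron in $u_\alpha$. We introduce

$$E_{\alpha\beta}=\sum_sc^\dagger_{\alpha s}c_{\beta s},\qquad \hat E(A)=\sum_{\alpha\beta}A_{\alpha\beta}E_{\alpha\beta},\qquad \rho(\mathbf x)=\hat E\big(f(\mathbf x)\big),$$

and the Coulomb form $\mathcal C(f,g)=\iint f(\mathbf x)g(\mathbf x')/|\mathbf x-\mathbf x'|$. Restricted to the Fock space of the retained orbitals, the Hamiltonian is

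$$H=\tfrac12\,\mathcal C(\rho-\zeta,\rho-\zeta)+\hat E(h),\qquad h_{\alpha\beta}=\int wf_{\alpha\beta}-\tfrac12\sum_\gamma\mathcal C(f_{\alpha\gamma},f_{\gamma\beta}).\tag{7}$$

By Eq. (6), $h_{\alpha\beta}$ is $\lesssim1$ within a site and $\lesssim\varepsilon^{1/2}e^{-8d_{ij}}$ between sites.

Let $n_i$ count the electrons in the Löwdin orbitals of site $i$, and let $\Pi$ project onto the states with all $n_i=1$. The range of $\Pi$ is the product of an orbital space and the space of $N$ spins. It is not equal to $\mathcal W$, and the difference is responsible for kinetic exchange and ring exchange.

### C. Non-orthogonality as a local unitary transformation

We say that an operator is *rooted* at $i$ when it is written as $A=\sum_ZA_Z$, where each $Z$ is a connected set of sites containing $i$ and $A_Z$ is a polynomial in the $E_{\alpha\beta}$ with labels in $Z$. Its size is measured by

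$$\|A\|_p=\sum_Ze^{p|Z|}\|A_Z\|.\tag{8}$$

Each $A_Z$ commutes with the total spin of $Z$.

We call a unitary $U=U(1)$ *admissible* if $dU/dt=K(t)U$ and $U(0)=1$, where $K=\sum_i(K_i'+K_i'')$ is anti-Hermitian and its rooted parts satisfy

$$\|K_i'\|_3\le\varepsilon^{3/4},\qquad\|K_i''\|_3\le\varepsilon^{3/2},\qquad \Pi K'_{i,Z}\Pi=0\ \text{ for each term}.\tag{9}$$

We now show that $\mathcal W=U\,\mathrm{Ran}\,\Pi$ for an admissible $U$. The aim is that of quasi-adiabatic continuation [14], but the construction is algebraic.

Put $\sigma=\frac12\ln S$ and $G(t)=\exp[t\hat E(\sigma)]$. Since $G(1)$ replaces each $u_\alpha$ by $\phi_\alpha$, the spaces $\mathcal W_t=G(t)\,\mathrm{Ran}\,\Pi$ interpolate between $\mathrm{Ran}\,\Pi$ and $\mathcal W$. It suffices to find $K(t)$ such that $K-\hat E(\sigma)$ maps $\mathcal W_t$ into itself. Indeed, $G^{-1}U$ then has the generator $G^{-1}[K-\hat E(\sigma)]G$, which preserves $\mathrm{Ran}\,\Pi$.

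The space $\mathcal W_t$ is the common null space of the operators $q_i=G(n_i-1)G^{-1}$. Let $\tilde E_{\alpha\beta}=GE_{\alpha\beta}G^{-1}$, and call any multiple $O$ of a product of the $\tilde E$'s a word. A word obeys $[q_i,O]=\chi_iO$ with integers $\chi_i$. If all $\chi_i$ vanish, $O$ preserves $\mathcal W_t$ and may be discarded. Otherwise we choose a site with $\chi_i\ne0$. On $\mathcal W_t$ we have $q_i=0$ and $q_iO=\chi_iO$, so that

$$O=\frac{q_i^\dagger O-O^\dagger q_i}{\chi_i}-\frac{(q_i^\dagger-q_i)\,O}{\chi_i}\qquad\text{on }\mathcal W_t .\tag{10}$$

The first term is anti-Hermitian, and we add it to $K$. The second is again a sum of words, because

$$q_i^\dagger-q_i=\sum_{\alpha\beta}\left(S^{-t}\,1_i\,S^{t}-1_i\right)_{\alpha\beta}\tilde E_{\alpha\beta},\tag{11}$$

where $1_i$ projects onto the labels of site $i$. We start from $\hat E(\sigma)=\sum\sigma_{\alpha\beta}\tilde E_{\alpha\beta}$ and iterate Eq. (10).

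To check convergence, expand each $\tilde E_{\alpha\beta}$ in the $E$'s and join the sites involved by shortest paths. It becomes an operator rooted at $i$, of size $\|\cdot\|_3\le Ce^{6(d_{i\alpha}+d_{i\beta})}$, all of whose sets contain the sites of $\alpha$ and $\beta$. The terms in Eq. (11) thus have total size $\lesssim\varepsilon$, as do the initial words rooted at a given site. The site chosen in Eq. (10) always occurs in $O$, so the sets stay connected and the size of a product is at most the product of the sizes. Each generation of words is therefore smaller than the preceding one by a factor $\lesssim\varepsilon$, and the iteration converges.

Finally, we obtain $K'$ from $K$ by replacing $q_i$ and $q_i^\dagger$ by $n_i-1$ in the first term of Eq. (10). Every term of $K'$ then has a factor $n_i-1$ at one end and vanishes between two $\Pi$'s. The replacement changes $q_i$ by an operator of size $\lesssim\varepsilon$. Hence

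$$\|K'_i\|_3\lesssim\varepsilon,\qquad \|K_i''\|_3\lesssim\varepsilon^2,\tag{12}$$

which implies Eq. (9).

We shall treat all admissible $U$ at once. This lets us also mix in doubly occupied sites, with amplitudes that depend on the spins and the vibrations and that may be much larger than the overlap $\varepsilon$.

## III. MAGNETIC ORDER IN THE GROUND STATE

Let $H_U=\Pi U^\dagger HU\Pi$ be the Hamiltonian restricted to $U\,\mathrm{Ran}\,\Pi$. Let $H^\uparrow$ be its restriction to states with all spins up, regarded as an operator on the orbital variables. We write $P_{ij}$ for the interchange of two spins, and

$$\mathcal H=\sum_{\langle ij\rangle}(1-P_{ij})$$

for the nearest-neighbor Heisenberg ferromagnet. Our main result is the following.

*For every $0<\delta<1/10$ there are $\kappa>0$ and $\nu_0>0$ such that, for all $\nu<\nu_0$, all $M\le\kappa\lambda$, all $L$, and all admissible $U$,*

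$$H^\uparrow+J_-\mathcal H\;\le\;H_U\;\le\;H^\uparrow+J_+\mathcal H,\qquad J_\pm=e^{-(1\mp\delta)\lambda}.\tag{13}$$

The operator $\mathcal H$ is nonnegative and vanishes only for total spin $N/2$. It follows that *every ground state of $H_U$, and in particular every ground state in $\mathcal W$, is fully polarized.* We prove Eq. (13) in two steps.

### A. Exchange between two correlated electrons

Consider neighboring sites $i,j$ and an arbitrary pair wave function $\Phi=\sum\Phi_{mm'}\,\phi_{im}(\mathbf x)\phi_{jm'}(\mathbf x')$. The exchange operator $X^0$ is defined by

$$\langle\Phi|X^0|\Phi\rangle=\iint\frac{\bar\Phi(\mathbf x,\mathbf x')\,\Phi(\mathbf x',\mathbf x)}{|\mathbf x-\mathbf x'|}.\tag{14}$$

We pass to center-of-mass and relative oscillators. The interaction acts only on the relative one, through the Haldane pseudopotentials [15]

$$V_m=\frac{\Gamma(m+\frac12)}{2\,m!}=\frac1{2\sqrt\pi}\int_0^1\frac{t^m\,dt}{\sqrt{t(1-t)}},\tag{15}$$

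and interchanging the electrons multiplies the relative state $|m\rangle$ by $(-1)^m$.

Expand $\Phi$ in orthonormal center-of-mass states. Each coefficient $\psi$ is a relative state in the span of $T(z)|0\rangle,\dots,T(z)|n\rangle$, with $|z|^2=\lambda$ and $n=2M$. This is also the span of $(b^\dagger)^kT(z)|0\rangle$ for $k\le n$, so

$$\psi=e^{-\lambda/2}\sum_m p(m)\frac{z^m}{\sqrt{m!}}\,|m\rangle\tag{16}$$

for a polynomial $p$ of degree at most $n$. It is enough to estimate, for $\|\psi\|=1$,

$$X[\psi]=\frac1{2\sqrt\pi}\int_0^1\frac{g(t)\,dt}{\sqrt{t(1-t)}},\qquad g(t)=\langle\psi|(-t)^{b^\dagger b}|\psi\rangle .\tag{17}$$

We need two properties of $g$. With $\tau=1+t$, normal ordering gives

$$T(z)^\dagger(-t)^{b^\dagger b}\,T(z)=e^{-\tau\lambda}\,e^{-\tau zb^\dagger}(-t)^{b^\dagger b}\,e^{-\tau\bar zb}.$$

On states with at most $n$ quanta, $\|b\|\le\sqrt n$ and $\|(-t)^{b^\dagger b}\|\le e^{n\tau}$. For all $t\ge0$ we therefore have

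$$|g(t)|\le e^{-(1+t)\lambda'},\qquad\lambda'=\lambda-2\sqrt{n\lambda}-n .\tag{18}$$

This already shows that $X[\psi]\lesssim\varepsilon$.

Next let $Q$ be the polynomial which equals $|p|^2$ on the real axis. Equation (16) gives $g(t)=e^{-\lambda}Q(t\,d/dt)\,e^{-\lambda t}$. Integrating by parts, we find that the half-integer moments of $g$ are nonnegative:

$$\int_0^\infty t^{k-1/2}g(t)\,dt=e^{-\lambda}\,\frac{\Gamma(k+\frac12)}{\lambda^{k+1/2}}\,\left|p(-k-\tfrac12)\right|^2 .\tag{19}$$

Now use $(1-t)^{-1/2}=\sum_ka_kt^k$, where the coefficients $a_k=4^{-k}\binom{2k}{k}$ decrease with $k$ and satisfy $1/(2k+1)\le a_k\le1$. In Eq. (17) we keep the first $k_0=\lfloor\lambda'/2\rfloor$ terms of this series and extend the integral to infinity. The result is

$$X[\psi]=e^{-\lambda}\sum_{k<k_0}w_k\left|p(-k-\tfrac12)\right|^2+\Delta,\qquad w_k=\frac{a_k^2\,k!}{2\lambda^{k+1/2}} .\tag{20}$$

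The omitted part of the series is at most $t^{k_0}(1-t)^{-1/2}$ on $[0,1]$. The retained part is at most $k_0e^{k_0(t-1)}$ on $[1,\infty)$. Using Eq. (18) and $t^{k_0}e^{-\lambda't}\le(2e)^{-k_0}$, we get

$$|\Delta|\le\frac{e^{-\lambda'}}{2\sqrt\pi}\left[\pi(2e)^{-k_0}+e^{-\lambda'}\right]\lesssim\varepsilon^{9/5}.\tag{21}$$

It remains to show that the sum of squares in Eq. (20) cannot be too small. For small $\kappa$ we have $n<k_0$. Let $p_*$ be the largest of the numbers $|p(-k-\frac12)|$ with $0\le k\le n$. Lagrange interpolation through these points, followed by Eq. (4), gives for $m\ge0$

$$|p(m)|\le p_*\sum_{k=0}^n\frac{(m+n+1)^n}{k!\,(n-k)!}\le p_*\,\theta^{-n}e^{2\theta(m+n+1)} .$$

The norm $\|\psi\|^2$ is the average of $|p(m)|^2$ over a Poisson distribution with mean $\lambda$. Thus

$$1\le p_*^2\,\theta^{-2n}e^{4\theta(n+1)}\exp\left[\lambda(e^{4\theta}-1)\right].\tag{22}$$

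Equation (4) also gives $1/w_k\le2(2n+1)^2\sqrt\lambda\,\theta^{-n}e^{\theta\lambda}$ for $k\le n$. Choosing $\theta=\sqrt\kappa$, we find $1/p_*^2\lesssim1$ and $1/w_k\lesssim1$. A single term of Eq. (20) then dominates the error $\Delta$. For small $\kappa$ and $\nu$ we conclude that, as operators,

$$\varepsilon^{1+\delta/2}\le X^0\le\varepsilon^{1-\delta/2}.\tag{23}$$

However the two electrons are entangled, their exchange favors parallel spins.

### B. The many-electron crystal

We must now show that all other spin-dependent terms are small compared with $\varepsilon\mathcal H$. A bound proportional to $N$ would not suffice, since the gap of $\mathcal H$ vanishes as $L\to\infty$. Comparison with a manifestly ferromagnetic operator is familiar from rigorous work on Hubbard models [16,17]. Here the comparison must also hold for every vibrational state and for a long-range interaction.

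We begin with a standard commutator estimate [18]. Suppose that $A$ is rooted at $i$ and that the rooted parts of $K$ have size $\|\cdot\|_3\le s$. The term of order $n$ in the Dyson series of $U^\dagger AU$ is then rooted at $i$ and satisfies

$$\|A^{(n)}\|_1\le(Cs)^n\|A\|_2 .\tag{24}$$

To see this, note that the terms of $K$ which involve $m$ sites and contain a given site have total norm at most $Cm^2e^{-3m}s$. In a nested commutator of $A_Z$ with terms on $m_1,\dots,m_n$ sites, each new term must meet a set of at most $\Lambda=|Z|+\sum_l m_l$ sites. These choices and the time ordering give a factor $\Lambda^n/n!\le e^\Lambda$. The weight in $\|\cdot\|_1$ gives at most another $e^\Lambda$, and summing over the $m_l$ yields Eq. (24). If $K$ is split into $K'$ and $K''$, each insertion contributes its own size.

We apply this estimate to operator-valued charge densities $r(\mathbf x)$ rooted at $i$. For these we replace $\|A_Z\|$ in Eq. (8) by $|r_Z|=\sup_{\mathbf x}(1+y_i)^8\|r_Z(\mathbf x)\|$. We call a density neutral if each of its terms integrates to zero. Neutral terms rooted at $i$ and $j$ interact like dipoles:

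$$\|\mathcal C(r_Z,r'_{Z'})\|\le Ca^3\,\frac{|r_Z|\,|r'_{Z'}|}{(1+d_{ij})^{3}} .\tag{25}$$

For bounded $d_{ij}$ this follows from the integrability of $1/r$. For large $d_{ij}$, neutrality allows us to replace the Coulomb kernel by its double difference about $(\mathbf R_i,\mathbf R_j)$. That difference is $O(y_iy_j'/ad_{ij}^3)$ when both points lie within $ad_{ij}/4$ of their roots, and the remaining region contributes $O(d_{ij}^{-6})$. The right-hand side of Eq. (25) is summable over $j$.

Let $\rho_{ij}$ be the part of $\rho$ which transfers an electron from site $j$ to site $i$. Then

$$\rho-\zeta=\sum_i(n_i-1)\zeta_i+\sum_i\left(r_i^0+r_i^1\right),\qquad r_i^0=\rho_{ii}-n_i\zeta_i,\qquad r_i^1=\sum_{j\ne i}\rho_{ij}.\tag{26}$$

Both $r_i^0$ and $r_i^1$ are neutral, because the $u_\alpha$ are orthonormal. By Eq. (6) their sizes $\|\cdot\|_2$ are $\lesssim1$ and $\lesssim\varepsilon^{1/2}$.

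The first sum in Eq. (26) is not neutral term by term. However, its commutator with a term $K_Z$ is $\sum_{j\in Z}\zeta_j[n_j,K_Z]$, which is neutral because $K_Z$ conserves the number of electrons in $Z$. The norm of this density is at most $C|Z|^9\|K_Z\|$, and the power of $|Z|$ is absorbed in passing from $\|\cdot\|_3$ to $\|\cdot\|_2$. Equations (9) and (24) now give

$$U^\dagger(\rho-\zeta)U=\sum_i(n_i-1)\zeta_i+\sum_i\left(r_i^0+r_i^1+r_i^2+r_i^3\right),\tag{27}$$

with all the $r$'s neutral. Here $r^2$ is the term of first order in $K'$ which arises from $(n_i-1)\zeta_i$ and $r^0_i$, and $r^3$ contains everything else. Their sizes are

$$\|r_i^2\|_1\lesssim\varepsilon^{3/4},\qquad\|r_i^3\|_1\lesssim\varepsilon^{5/4}.$$

The density $r^0$ commutes with $\Pi$, whereas $\Pi r^1\Pi=\Pi r^2\Pi=0$.

We insert Eq. (27) into Eq. (7) and project with $\Pi$ on both sides. Every term containing a monopole $(n_i-1)\zeta_i$ disappears, since that factor stands next to a $\Pi$. The term $r^0r^0$ is independent of spin, and the cross terms of $r^0$ with $r^1$ and $r^2$ vanish.

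In the term $r^1r^1$ only the products $\rho_{ij}\rho_{ji}$ survive. For $\alpha,\alpha'$ on site $i$ and $\beta,\beta'$ on site $j$,

$$E_{\alpha\beta}E_{\beta'\alpha'}=\delta_{\beta\beta'}E_{\alpha\alpha'}-\sum_{ss'}c^\dagger_{\alpha s}c_{\alpha's'}\,c^\dagger_{\beta's'}c_{\beta s}.$$

The spin-dependent part of $r^1r^1$ is therefore $-\sum_{i<j}X_{ij}P_{ij}$, where $X_{ij}$ is the operator (14) formed with Löwdin orbitals. By Eq. (6), $\|X_{ij}-X^0_{ij}\|\lesssim\varepsilon^{3/2}$ for neighbors, and $\|X_{ij}\|\lesssim\varepsilon^2e^{-20d_{ij}}$ for all other pairs. In every remaining term of the Coulomb form, the product of the two sizes is $\lesssim\varepsilon^{5/4}$.

The one-body term is treated in the same way. Its on-site part is independent of spin. Its intersite part, and the term of first order in $K'$ from its on-site part, vanish between two $\Pi$'s. The rest has size $\lesssim\varepsilon^{5/4}$.

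Subtracting the value of each term in the polarized sector, we arrive at

$$H_U-H^\uparrow=\sum_{\langle ij\rangle}X^0_{ij}(1-P_{ij})+\sum_A\left(A-A^\uparrow\right).\tag{28}$$

Each $A$ is one of the small terms just listed, and $A^\uparrow$ is its all-up matrix element, acting as the identity on the spins. The term $A$ involves either one connected set $Z$, or two such sets $Z$ and $Z'$.

Let $\Theta_Z$ project onto the states in which the total spin of $Z$ is not maximal. A term supported on $Z$ commutes with that spin. By Schur's lemma it coincides with $A^\uparrow$ where the spin is maximal, so that

$$\left|\langle A-A^\uparrow\rangle\right|\le2\|A\|\,\langle\Theta_Z\rangle .\tag{29}$$

For two overlapping sets we apply this bound to their union. For two disjoint sets, $A$ commutes with the spin of each set separately, and Eq. (29) holds with $\Theta_Z+\Theta_{Z'}$. In particular, distant spins never have to be compared with each other.

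To bound $\Theta_Z$, let $n=|Z|$ and let $S_Z$ be the spin quantum number of $Z$. Then

$$\sum_{i<j\in Z}(1-P_{ij})=\frac n2\left(\frac n2+1\right)-S_Z(S_Z+1)\ge n\,\Theta_Z .$$

Each $P_{ij}$ is a product of bond transpositions along a path in $Z$, with no bond used more than twice. The triangle and Schwarz inequalities, together with $(1-P)^2=2(1-P)$, bound $1-P_{ij}$ by $4n$ times the sum of $1-P$ over the bonds of $Z$. Hence

$$\Theta_Z\le2|Z|^2\sum_{\langle ij\rangle\subset Z}(1-P_{ij}).\tag{30}$$

Finally we collect the coefficient of a given bond in Eqs. (29) and (30). One end of the bond must lie in $Z$ or $Z'$, say in $Z$, and this leaves at most $C|Z|^2$ choices for the root of $Z$. The weights in Eq. (8) absorb all powers of $|Z|$ and $|Z'|$. The sum over the root of $Z'$ converges by Eq. (25). We obtain, uniformly in $N$,

$$\Big|\Big\langle\sum_A(A-A^\uparrow)\Big\rangle\Big|\lesssim\varepsilon^{5/4}\langle\mathcal H\rangle .\tag{31}$$

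Since $X^0_{ij}$ commutes with $P_{ij}$, Eqs. (23), (28) and (31) prove Eq. (13).

## IV. COLLECTIVE MODES

The operators $H^\uparrow$ and $\mathcal H$ act on different variables, and all terms in Eq. (13) conserve the total spin. The min-max principle therefore places every level of $H_U$, in each spin sector, between the corresponding levels of two systems in which the vibrations and the spins are decoupled. The free energy at any temperature and Zeeman field obeys the same bounds within our space.

In particular, let $E_S$ and $e_S$ be the lowest eigenvalues of $H_U$ and $\mathcal H$ with total spin $S$. Then

$$J_-\,e_S\le E_S-E_{N/2}\le J_+\,e_S\qquad\text{for every }S .\tag{32}$$

For $S=N/2-1$, the eigenvalues of $\mathcal H$ are the nonzero eigenvalues of the lattice Laplacian. In the bulk they are $\sum_{\mathbf d}(1-\cos\mathbf k\cdot\mathbf d)$, where $\mathbf d$ runs over the nearest-neighbor vectors. The lowest magnon thus has an energy proportional to $L^{-2}$, and it defines an exchange constant

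$$J=\frac{E_{N/2-1}-E_{N/2}}{e_{N/2-1}},$$

which lies between $J_-$ and $J_+$. This normalization agrees with that of Ref. [10], where the coefficient of $k^2$ in the magnon energy of the triangular lattice is $D=2\pi\sqrt3\,J/\nu$. We find that

$$\nu\ln D\;\longrightarrow\;-\frac{\pi}{\sqrt3}\qquad\text{as }\nu\to0\text{ and }\nu M\to0,\tag{33}$$

uniformly in $L$. Côté and MacDonald found numerically that orbital distortions enhance the square-lattice exchange by a factor which grows rapidly as $\nu$ falls. Our bounds show that distortions and correlations confined to $m\le M$ cannot change the leading exponent when $\nu M\to0$.

For $M=0$ we can also determine the prefactor. In this case $X^0$ is the number

$$J_{MZ}=\frac{\sqrt\pi}{2}\,e^{-3\lambda/2}I_0(\lambda/2)\simeq\frac{e^{-\lambda}}{a}$$

used in Refs. [10,11]. Using Eq. (12) in place of Eq. (9) improves the power in Eq. (31) from $5/4$ to $3/2$. In the space $\mathcal W$ at small $\nu$ we then have

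$$\left(1-\varepsilon^{2/5}\right)J_{MZ}\,\mathcal H\;\le\;H_U-E_{N/2}\;\le\;\left(1+\varepsilon^{2/5}\right)J_{MZ}\,\mathcal H .\tag{34}$$

The nearest-neighbor Heisenberg model, previously fitted to the one-magnon dispersion, thus reproduces all $2^N$ levels of this space with an exponentially small relative error. Overlaps and ring exchanges of every order are included in this statement.

## V. SUMMARY

We have proved that the dilute strong-field Wigner crystal is a saturated ferromagnet in a variational space which allows arbitrary correlated vibrations over a fixed fraction of the lattice constant, arbitrary spin states, and all exchange processes generated by the overlap of the orbitals. The result holds for every system size and is stable against a small local admixture of doubly occupied sites. It follows from the positivity of the two-electron exchange operator, Eq. (23), and it gives two-sided bounds on all spin excitation energies.

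The result has two limitations. First, we have not computed $\kappa$ or $\nu_0$, so we make no claim at any particular experimental filling factor. Second, we have not settled the problem in the unrestricted lowest Landau level. A tunneling path along which electrons travel a full lattice spacing leaves our space. Such paths have exponentially small amplitudes, but so does the exchange itself, and they carry Aharonov-Bohm phases [19]. Any departure from ferromagnetism in the dilute crystal would have to come from these large excursions.
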